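\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Sdet}{\operatorname{Sdet}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{\textbf{Lagrange multiplier gravity with the full Standard Model:\\ An all-order renormalizable action, its optimality and its calculable cutoff}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chishtie \cite{Chishtie} has proposed unifying the Standard Model (SM) with a version of general relativity (GR) in which a Lagrange multiplier (LM) field removes graviton graphs beyond one loop. In that proposal and its successors, matter either keeps its higher loops and exchanges no gravitons, or gravitates and loses its higher loops. We remove this restriction. We construct a local, gauge-invariant action with finitely many fields whose $S$-matrix agrees with that of GR coupled to the SM at tree level and at one loop, and which contains the SM to all loop orders. We prove that it is renormalizable to all orders with finitely many counterterms, of dimension at most twelve. We also prove that it is optimal: it retains every Feynman graph that can survive in any algebra-valued generalization of the LM method, with arbitrary matter. Finally, we show that the unitarity claimed for LM gravity fails for every choice of interacting physical graviton states. In our model a helicity-violating amplitude is exact in Newton's constant $G$ and gives a scheme-independent upper bound on the cutoff, $\Lambda_{\rm grav}=(48\pi/5)^{1/4}G^{-1/2}$ at zeroth order in the SM couplings and masses.
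\end{abstract}

\newpage

\section{Introduction}

Perturbative Einstein gravity requires new counterterms at one loop when matter is present \cite{tHV,DvN}, and at two loops when it is not \cite{GS}. The usual response is to treat it as an effective field theory (EFT), with more couplings at each order \cite{Donoghue}. Renormalizable alternatives change the graviton propagator, either through higher derivatives \cite{Stelle,AnselmiFake} or by resumming matter loops \cite{Tomboulis}.

The LM method keeps a second-order action and removes graphs instead. A multiplier imposes the classical field equation inside the path integral, and the loop expansion then ends at one loop. The idea goes back to McKeon and Sherry \cite{MS}. It was applied to gravity by Alfaro, Gonz\'alez and \'Avila \cite{AGA}, and by Brandt, Frenkel and McKeon \cite{BFM}. Chishtie \cite{Chishtie} added the SM, called the result USMEG-EFT, and read the logarithm $\ln(\mu/\Lambda)$ in its effective action as evidence of a finite cutoff.

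The work closest to ours is the following.
\begin{itemize}
\item McKeon, Brandt, Frenkel and Martins-Filho \cite{McKeon25,McKeon26} impose the vacuum Einstein equation and leave matter unconstrained, as does \cite{Chishtie}. All matter loops survive and can be renormalized. However, matter then moves on a metric which it does not source.
\item The same authors have recently given multipliers to both the metric and a scalar field \cite{BFMM}. This restores the source in Einstein's equation, and leaves one on-shell divergence. It also removes all higher matter loops, and they note that the modified matter sector appears to obstruct a unification with the perturbative SM.
\item Brandt and Martins-Filho \cite{BM} introduced ghosts that cancel the doubling of the one-loop determinant caused by the multiplier. We use these ghosts below.
\item LM gravity is described as unitary in \cite{BFMS,McKeon25,McKeon26,BFMM}, on the basis of BRST invariance and low-order checks.
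\item Cutler and Wald \cite{CW,Wald}, and Boulanger, Damour, Gualtieri and Henneaux \cite{BDGH}, showed that consistent two-derivative interactions of several massless spin-two fields are governed by a commutative associative algebra. We take our language from this classical work.
\end{itemize}

Below we first write the LM method in algebraic form and determine which graphs it can retain (Theorem~1). We then construct an action that retains all of them, and so has both Newtonian gravity and every SM loop (Theorem~2). We prove its renormalizability to all orders (Theorem~3). Lastly, we show that unitarity is lost and compute a cutoff (Theorem~4).

All statements concern perturbation theory about flat spacetime in dimensional regularization. ``Finite'' means ultraviolet finite. Signs that arise from reordering graded objects are suppressed.

\section{The Lagrange multiplier approach in algebraic form}

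\subsection{The ordinary theory}

Write the gauge-fixed action of GR and the SM as
\begin{equation}
S[\Phi]=S_g[h]+S_m[h,\phi],\qquad \Phi=(h,\phi),\qquad \kappa^2=16\pi G .
\label{S}
\end{equation}
Here $h$ stands for the fluctuation in $g_{\mu\nu}=\eta_{\mu\nu}+\kappa h_{\mu\nu}$ together with the diffeomorphism ghosts. We call the corresponding lines \emph{gravitational}. The symbol $\phi$ stands for the SM fields, measured from their vacuum values, together with their ghosts. Spinors couple through the symmetric vierbein and the torsion-free connection, and the SM gauge condition is generally covariant.

The coupling to gravity is minimal, and the Higgs potential vanishes at its minimum. Thus $S$ has no linear term and no quadratic $h$--$\phi$ mixing. A prime denotes a functional derivative, and a dot includes integration over spacetime.

\subsection{Algebra-valued fields}

Let $A=\mathbb R[\epsilon]/(\epsilon^2)$, and define a linear form $\tau$ on $A$ by $\tau(1)=\tau(\epsilon)=1$. Then
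\begin{equation}
\tau\bigl(S_g[h+\epsilon\lambda]\bigr)=S_g[h]+\lambda\cdot S_g'[h],
\label{LM}
\end{equation}
which is the LM action. This suggests the following general class of theories.

\medskip\noindent
\textbf{Definition.} An \emph{extension} of gravity consists of these data.
\begin{enumerate}
\item A finite-dimensional, associative, supercommutative real algebra $A$ with unit, and an even linear form $\tau$ for which the pairing $\tau(ab)$ is nondegenerate. The gravitational fields $\mathbf h$ take values in $A$ and have action $\tau(S_g[\mathbf h])$. Components along odd elements have reversed statistics.
\item Matter fields with values in finite-dimensional $A$-modules. Each kinetic term and each vertex is a spacetime structure multiplied by a multilinear form that is \emph{balanced}:
\begin{equation}
V(\ldots,am_i,\ldots,m_j,\ldots)=V(\ldots,m_i,\ldots,am_j,\ldots),\qquad a\in A .
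\label{bal}
\end{equation}
The kinetic forms are nondegenerate. Gravitational legs enter a vertex through multiplication by their labels in $A$.
\end{enumerate}

Condition (\ref{bal}) expresses the universal coupling of matter to the $A$-valued metric. The matter content and interactions are otherwise arbitrary, and mass terms may be counted as vertices. The main example is an action $\tau_B(S_m[\rho(\mathbf h),\boldsymbol\phi])$. Here $(B,\tau_B)$ is a second algebra of the same kind, $\boldsymbol\phi$ is $B$-valued, and $\rho:A\to B$ is a homomorphism. Gauge and BRST invariance carry over to such an action, since the identities that express them hold for fields with values in any supercommutative algebra.

Each Feynman graph of an extension is an ordinary Feynman integral multiplied by a \emph{weight}. The weight is found by contracting the vertex forms and the external labels with the inverses $\Delta$ of the kinetic forms. For pure gravity these weights are the familiar amplitudes of a two-dimensional topological field theory \cite{Kock}.

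\subsection{Einstein factors and multiplier factors}

Weights are multilinear, so we may complexify $A$. It then splits, by orthogonal even idempotents, into a direct sum of local algebras. The modules split in the same way, and by (\ref{bal}) different summands do not interact. It is therefore enough to consider
\begin{equation}
A=\mathbb C\,1\oplus N,\qquad \chi:A\to A/N=\mathbb C,
\end{equation}
where $N$ is the ideal of nilpotent elements and $\chi$ is the quotient map.

If $N=0$, the gravitational sector is ordinary GR. A pure graviton graph with $L$ loops and unit labels has weight $\tau(1)^{1-L}\neq0$, so nothing is truncated. We call a theory an \emph{LM extension} if $N\ne0$ in every summand.

\section{Graviton interactions with matter fields}

\subsection{Two algebraic lemmas}

\noindent\textbf{Lemma 1.} \emph{Suppose that a connected graph contains a loop, and that one of its external labels has the form $nm$ with $n\in N$. Then its weight is zero.}

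\medskip\noindent
\textbf{Proof:} The inverse of a balanced form satisfies $(a\otimes1)\Delta=(1\otimes a)\Delta$. Together with (\ref{bal}), this allows a factor $a\in A$ to be moved from any line of a connected graph to any other.

Take all labels homogeneous, and cut a line that lies on a cycle. The cut graph is still connected. With $n$ omitted and the other labels fixed, it defines an endomorphism $T$ of the module carried by the cut line. Since factors can be moved from one new leg to the other, $T$ supercommutes with $A$.

Now move $n$ to the cut line and close the line again. The weight is the supertrace $\str(nT)$. We have $(nT)^k=\pm n^kT^k=0$ for large $k$, and a nilpotent homogeneous operator has zero supertrace. \qed

\medskip\noindent
\textbf{Lemma 2.} \emph{If $N\neq0$, the gravitational propagator satisfies $\Delta\in N\otimes A+A\otimes N$.}

\medskip\noindent
\textbf{Proof:} Put $z=(\chi\otimes{\rm id})\Delta$. Since $\Delta$ inverts the pairing, $\tau(za)=\chi(a)$ for all $a\in A$. For $n\in N$ this gives $\tau(zna)=0$ for all $a$, and hence $zn=0$. If $\chi(z)$ were nonzero, $z$ would be invertible and $N$ would vanish. Therefore $(\chi\otimes\chi)\Delta=\chi(z)=0$. The kernel of $\chi\otimes\chi$ is $N\otimes A+A\otimes N$. \qed

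\medskip
For (\ref{LM}), Lemma~2 is the known statement $\langle hh\rangle=0$ \cite{McKeon25,BFMM}.

\subsection{The graphs that can survive}

The \emph{core} of a connected graph is what remains after we delete the external legs and then repeatedly delete vertices of valence at most one. It consists of the cycles and the paths that join them. Call a graph \emph{admissible} if it has at most one loop, or if its core contains no gravitational line.

\medskip\noindent
\textbf{Theorem 1.} \emph{In any LM extension, with any matter content, a connected graph that is not admissible has weight zero.}

\medskip\noindent
\textbf{Proof:} Such a graph has $L\ge2$ loops and a gravitational line in its core. Cut this line. By Lemma~2, the weight is a sum of terms in each of which one of the two new legs has a label in $N$.

If the cut graph is connected, it has $L-1\geq1$ loops, and every term vanishes by Lemma~1. If it is disconnected, then both components contain a loop, because the line belonged to the core. Every term then vanishes by Lemma~1, applied to the component that carries the nilpotent label. \qed

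\medskip
In particular, no choice of algebra ends the graviton loop expansion at two loops, or at any higher finite order. It either ends by one loop or does not end.

\subsection{Matter without multipliers}

\noindent\textbf{Corollary.} \emph{Suppose that $N$ acts as zero on the matter fields of an LM extension. Then the connected correlation functions of matter are those of the flat-space matter theory.}

\medskip\noindent
\textbf{Proof:} Take a graph with only matter external legs, and cut any gravitational line. Each resulting component contains a loop or an external matter leg. A label in $N$ gives zero in the first case by Lemma~1. It gives zero in the second case because it can be moved onto the matter leg. By Lemma~2, the graph has weight zero. \qed

\medskip
The action of \cite{Chishtie} is of this type, since the SM couples there to $g_{\mu\nu}$ and not to $\lambda_{\mu\nu}$. Its expansion about flat space therefore contains neither Newtonian exchange nor a gravitational correction to $e^+e^-\to\mu^+\mu^-$. A different matter sector is needed.

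\section{Unification with the Standard Model}

\subsection{The unified action}

We keep $\Phi=(h,\phi)$ and introduce the following fields:
\begin{itemize}
\item a second copy $\psi$ of the SM fields;
\item multipliers $\Sigma=(\lambda,\sigma)$ for $\Phi$;
\item auxiliary fields $X,\Theta,\bar\Theta$ with the index structure of $\Phi$, and $Y,\Omega,\bar\Omega$ with that of $\phi$.
\end{itemize}
The fields $X$ and $Y$ have the statistics of $\Phi$ and $\phi$, while $\Theta,\bar\Theta,\Omega,\bar\Omega$ have the opposite statistics. The action is
\begin{align}
S_*={}&S_g[h]+S_m[h,\psi]+\Sigma\cdot S'[\Phi]\nonumber\\
&+\bar\Theta\cdot S''[\Phi]\,\Theta+\tfrac12X\cdot P[\Phi]X
+\bar\Omega\cdot P_m[\Phi]\,\Omega+\tfrac12Y\cdot P_m[\Phi]Y,
\label{Sstar}
\end{align}
where
\begin{equation}
P=S'',\qquad P_m=\frac{\delta^2S_m}{\delta\phi\,\delta\phi}.
\label{P}
\end{equation}
The observable fields are $h+\lambda$ and $\psi+\sigma$. Sources $J=(k,j)$ therefore enter through
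\begin{equation}
k\cdot(h+\lambda)+j\cdot(\psi+\sigma)=k\cdot h+j\cdot\psi+\Sigma\cdot J .
\label{src}
\end{equation}

The constrained copy $\phi$ supplies the source in Einstein's equation. The unconstrained copy $\psi$ supplies the SM loops. The fields $X,\Theta,\bar\Theta$ are the ghosts of \cite{BM}. Matter trees are not counted twice, because $S_m[h,\phi]$ itself is absent from (\ref{Sstar}). Matter one-loop graphs are not counted twice, because $Y,\Omega,\bar\Omega$ cancel one copy of them.

\subsection{Gauge invariance}

We check that (\ref{Sstar}) is an LM extension. Let $U$ be a super vector space with a nondegenerate even supersymmetric form $(\,,)$. Define the algebra
\begin{equation}
Q(U)=\mathbb R\,1\oplus U\oplus\mathbb R\,\epsilon,\qquad uv=(u,v)\epsilon,\qquad \epsilon U=0,\qquad\epsilon^2=0 .
\end{equation}
It is associative, since any product of three elements of $U\oplus\mathbb R\epsilon$ vanishes. The form with $\tau_c(1)=c$, $\tau_c(U)=0$ and $\tau_c(\epsilon)=1$ is nondegenerate for every $c$. For a functional $F$ and a $U$-valued field $u$, Taylor's formula terminates and gives
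\begin{equation}
\tau_c\bigl(F[\Phi+u+\epsilon\Sigma]\bigr)=cF[\Phi]+\Sigma\cdot F'[\Phi]+\tfrac12\,(u,F''[\Phi]u).
\label{Taylor}
\end{equation}

Let $U_1$ and $U_2$ each have one even direction, of norm one, and two odd directions. Choose
\begin{equation}
A=Q(U_1),\quad\tau=\tau_1;\qquad
B=\mathbb R\oplus Q(U_1\oplus U_2),\quad \tau_B(r,b)=r+\tau_0(b),
\end{equation}
where $U_1$ and $U_2$ are orthogonal. The map $\rho(a)=(\chi(a),a)$ is a homomorphism from $A$ to $B$.

Place $\psi$ in the summand $\mathbb R$ of $B$. Place $(X,\Theta,\bar\Theta)$ along $U_1$, and $(Y,\Omega,\bar\Omega)$ along $U_2$. Then (\ref{Taylor}) gives
\begin{equation}
S_*=\tau\bigl(S_g[\mathbf h]\bigr)+\tau_B\bigl(S_m[\rho(\mathbf h),\boldsymbol\phi]\bigr).
\end{equation}
Thus $S_*$ is the gauge-fixed form of a local action that is invariant under $A$-valued diffeomorphisms and $B$-valued SM gauge transformations. The source terms (\ref{src}) are $\tau(k\cdot\mathbf h)+\tau_B(j\cdot\boldsymbol\phi)$.

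\subsection{The generating functional to all orders}

Let $\Phi_J=(h_J,\phi_J)$ be the solution of the coupled classical equations
\begin{equation}
S'[\Phi_J]+J=0 .
\label{eom}
\end{equation}
With Feynman boundary conditions it is unique as a power series in $J$, and it is a sum of trees. Define
\begin{align}
W_0[J]&=S[\Phi_J]+J\cdot\Phi_J,\\
\Gamma_{\rm grav}[\Phi]&=\tfrac i2\Str\ln P[\Phi]-\tfrac i2\Str\ln P_m[\Phi],\label{Gg}\\
e^{iW_m[h,j]}&=\int\DD\psi\;e^{i(S_m[h,\psi]+j\cdot\psi)} .
\end{align}
Let $W_m^{\rm loop}$ denote $W_m$ minus its tree part.

\medskip\noindent
\textbf{Theorem 2.} \emph{The connected generating functional of $S_*$ is, to all orders,}
\begin{equation}
W[J]=W_0[J]+\Gamma_{\rm grav}[\Phi_J]+W_m^{\rm loop}[h_J,j].
\label{W}
\end{equation}
\emph{This is the sum of all admissible graphs of the ordinary theory (\ref{S}), each with its ordinary coefficient. In particular, the tree and one-loop amplitudes are those of GR coupled to the SM. At $G=0$, the matter amplitudes are those of the SM to all loop orders.}

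\medskip\noindent
\textbf{Proof:} By (\ref{Sstar}) and (\ref{src}), the multipliers occur only in the term $\Sigma\cdot(S'+J)$. For any functional $F$,
\begin{equation}
\int\DD\Phi\,\DD\Sigma\;e^{i\Sigma\cdot(S'[\Phi]+J)}F[\Phi]=\frac{F[\Phi_J]}{\Sdet S''[\Phi_J]} .
\end{equation}
The integral over $\Theta,\bar\Theta$ gives $\Sdet S''$, which cancels this denominator. The integral over $X$ gives $(\Sdet P)^{-1/2}$. The integrals over $Y,\Omega,\bar\Omega$ together give $(\Sdet P_m)^{1/2}$. Integrating over $\psi$, we find
\begin{equation}
W=S_g[h_J]+k\cdot h_J+\Gamma_{\rm grav}[\Phi_J]+W_m[h_J,j].
\label{W2}
\end{equation}
The matter components of (\ref{eom}) say that $\phi_J$ is the classical matter solution on the metric $h_J$. The tree part of $W_m[h_J,j]$ is therefore $S_m[h_J,\phi_J]+j\cdot\phi_J$. This proves (\ref{W}).

It remains to identify the graphs. The functional $W_0$ generates all trees. The first term of (\ref{Gg}), evaluated at $\Phi_J$, generates all one-loop graphs. The second term removes those whose loop consists of matter lines alone.

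Now consider a graph whose core is nonempty and has no gravitational line. Let $C$ be the largest connected subgraph of matter lines that contains the core. Every internal line leaving $C$ is gravitational, and is the root of a tree. The sum over the choices of $C$ is $W_m^{\rm loop}[h,j]$. The sum over the trees replaces $h$ by $h_J$. So the last term of (\ref{W}) generates exactly these graphs, and the three terms together count each admissible graph once. \qed

\medskip
Theorems~1 and~2 show that admissibility is necessary and sufficient for a graph to occur in an LM extension. The single action (\ref{Sstar}) realizes all admissible graphs at once.

\section{Renormalization and renormalization group analysis}

\subsection{Standard results used}

We rely on two established facts.
\begin{enumerate}
\item[(R1)] The SM in an external metric is renormalizable to all orders \cite{BOS,LS}. Its counterterms $\delta S_m[h,\psi]$ are the usual field and parameter renormalizations, together with $1$, $R$, the curvature-squared invariants and $R\,H^\dagger H$, where $H$ is the Higgs doublet.
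\item[(R2)] In a background-covariant gauge, the pole of a one-loop effective action is a local, gauge-invariant functional. On solutions of the field equations, the one-loop effective action does not depend on the gauge \cite{DeWitt,Kallosh,tHV}.
\end{enumerate}
As usual in a chiral theory, the finite local terms needed to restore the Ward identities are part of the subtraction scheme. They exist because the anomalies of the SM cancel \cite{AnselmiAB}, and they add no free parameters.

From now on we take $P$ and $P_m$ in (\ref{Sstar}) to be the fluctuation operators, with their Faddeev--Popov blocks, in the background de~Donder and Feynman gauges. The derivation of (\ref{W}) is unchanged, because it did not use (\ref{P}). By (R2), the $S$-matrix is also unchanged.

\subsection{The divergences of the graviton loop}

Assign dimension $0$ to the metric, $1$ to a derivative or a bosonic matter field, and $3/2$ to a spinor. Let $\mathcal O$ be the space of gauge-invariant local functionals of $\Phi$ whose monomials have at most four derivatives and dimension at most twelve. The curvature, the field strengths, $H$, the spinors and their covariant derivatives all have positive dimension. Hence $\mathcal O$ is finite-dimensional.

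\medskip\noindent
\textbf{Lemma 3.} \emph{The pole of $\Gamma_{\rm grav}$ belongs to $\mathcal O$.}

\medskip\noindent
\textbf{Proof:} Locality and invariance follow from (R2). For the bounds, expand about the flat metric and $H=0$, and treat masses as vertices. The Faddeev--Popov operator is triangular, so no ghost loop mixes gravitational and SM ghosts.

Each vertex $i$ of a one-loop graph has two loop legs. Let $f_i$ of them be spinors and $n_i$ gravitational. Let $d_i$ derivatives act on the loop legs and $e_i$ on the external legs. Let $D_i$ be the total dimension of the external fields and their derivatives. Spinor propagators fall off as $p^{-1}$ and all others as $p^{-2}$, so the degree of divergence is
\begin{equation}
\omega=4-\sum_iw_i,\qquad w_i=2-\tfrac12f_i-d_i .
\end{equation}
There is a pole only if $\omega\geq0$, and it is then a polynomial of degree at most $\omega$ in the external momenta.

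A vertex has at most two derivatives, and at most one if it contains spinors. Hence $e_i\le w_i$. The pole thus has at most $\sum_iw_i+\omega=4$ derivatives.

We next show that $D_i\le3w_i$. A vertex of the gravitational action has two derivatives and no matter field, so $D_i=w_i$. A vertex of the matter action has dimension at most four, so
\begin{equation}
D_i+d_i+(2-n_i-f_i)+\tfrac32f_i\le4,\qquad\text{that is,}\qquad D_i\le w_i+n_i .
\end{equation}
This suffices if $n_i=0$. If $n_i\ge1$, the vertex comes from the gauge-invariant part of the matter action. In that action each matter field is differentiated at most once, and the metric is differentiated only in the one-derivative spinor term. Hence $d_i\le1$. For $n_i=1$ this gives $w_i\ge\frac12$, and for $n_i=2$ it gives $w_i\ge1$. In both cases $n_i\le2w_i$, as required.

The dimension of the pole is therefore at most $3\sum_iw_i+\omega=12-2\omega\le12$. The argument applies to both terms of (\ref{Gg}). \qed

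\medskip
Dimension twelve is that of the eight-fermion divergence studied in \cite{DvN}.

\subsection{Renormalizability to all orders}

Let $O_1,\dots,O_r$ be a basis of $\mathcal O$. In $d$ dimensions, write the pole of $\Gamma_{\rm grav}$ as $\mu^{d-4}(d-4)^{-1}\sum_lb_lO_l$.

\medskip\noindent
\textbf{Theorem 3.} \emph{The action}
\begin{equation}
S_*+\delta S_m[h,\psi]+\delta S_1[\Phi],\qquad
\delta S_1=\mu^{d-4}\sum_{l=1}^r\Bigl(c_l(\mu)-\frac{b_l}{d-4}\Bigr)O_l[\Phi],
\label{ren}
\end{equation}
\emph{gives finite correlation functions of $h+\lambda$ and $\psi+\sigma$ to all orders in $G$ and in the SM couplings. It has finitely many parameters, and $W$ depends on the $c_l$ only linearly.}

\medskip\noindent
\textbf{Proof:} The counterterms contain neither the multipliers nor the auxiliary fields. They therefore change neither the constraint (\ref{eom}) nor any of the determinants. The proof of Theorem~2 applies again and gives
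\begin{equation}
W=S_g[h_J]+k\cdot h_J+(\Gamma_{\rm grav}+\delta S_1)[\Phi_J]+W_m^{\rm ren}[h_J,j].
\label{Wren}
\end{equation}
Here $W_m^{\rm ren}$ is computed from $S_m+\delta S_m$. By (R1) it is a finite functional of an arbitrary external metric. By Lemma~3, $\Gamma_{\rm grav}+\delta S_1$ is a finite functional of an arbitrary $\Phi$. Substituting $\Phi_J$ attaches trees to these functionals and introduces no loop integration. Hence $W$ is finite. The $c_l$ occur in (\ref{Wren}) only through the term $\delta S_1[\Phi_J]$. \qed

\medskip
In ordinary GR, the higher-dimensional counterterms enter further loops and generate an infinite series of new ones. Here they enter no loop, which is why the list closes. Combinations of the $O_l$ that vanish on the field equations drop out of the $S$-matrix. They are the terms absorbed by shifting the multiplier in \cite{BFM,BFMM}.

\subsection{Renormalization conditions and running}

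The parameters of the constrained action $S[\Phi]$ receive no counterterms. We identify them with the renormalized SM parameters of $\psi$, using on-shell conditions for masses and residues and a fixed matching scale $\mu_0$ for the couplings. We choose the finite parts so that the vacuum energy, the Higgs tadpole and the loop-induced Einstein--Hilbert term vanish. Then flat space is the vacuum, and $G$ is the measured Newton constant. A finite coupling $R\,H^\dagger H$ is included in $\delta S_m$.

The couplings of $\psi$ run with the full SM beta functions, by (\ref{Wren}). The $b_l$ depend only on the fixed parameters of $S[\Phi]$. Requiring (\ref{ren}) to be independent of $\mu$ gives the exact equations
\begin{equation}
\mu\frac{dG}{d\mu}=0,\qquad c_l(\mu)=c_l(\mu_0)+b_l\ln\frac{\mu}{\mu_0}.
\end{equation}
For $b_l\neq0$ one can write $c_l=b_l\ln(\mu/\Lambda_l)$, which is the form used in \cite{Chishtie}. The scale $\Lambda_l$ is an integration constant and can take any value. It does not locate a breakdown of the theory, and we now derive a scale that does.

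\section{Proof of a finite domain of validity}

\subsection{Four-graviton amplitudes}

BRST invariance removes longitudinal modes and Faddeev--Popov ghosts. It does not remove the helicity $\pm2$ states of the multiplier, and the pairing $\tau(ab)$ on the helicity $\pm2$ states is indefinite. Indeed, the element $z$ of Lemma~2 is nonzero and has $\tau(z^2)=0$. One might still hope that the $S$-matrix is unitary on a subspace of positive norm. We show that it is not.

We need two amplitudes of ordinary GR \cite{DN,BCDE}. Let $x$ be the cosine of the scattering angle. With standard phases for the helicity states, the helicity-preserving tree amplitude is
\begin{equation}
M_0(++\to++)=8\pi G\frac{s^3}{tu}=\frac{32\pi Gs}{1-x^2}.
\label{tree}
\end{equation}
The helicity-violating amplitude vanishes at tree level. At one loop it is ultraviolet and infrared finite, and up to a constant phase it equals
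\begin{equation}
M_1(++\to--)=\frac{\mathcal N G^2}{60}\,(s^2+t^2+u^2)=\frac{\mathcal N G^2s^2}{120}\,(3+x^2).
\label{allplus}
\end{equation}
Here $\mathcal N$ is the number of massless bosonic states minus the number of massless fermionic states, so $\mathcal N=2$ in pure gravity. Equation (\ref{allplus}) is Eq.~(16) of \cite{BCDE}, where $\kappa^2$ denotes $32\pi G$.

For identical particles, the spin-zero partial wave is $a_0=(64\pi)^{-1}\int_{-1}^1M\,dx$. The corresponding off-diagonal element of the $S$-matrix is $2ia_0$. Since $\int_{-1}^1(3+x^2)\,dx=20/3$, the amplitude (\ref{allplus}) gives
\begin{equation}
|2ia_0|=\frac{|\mathcal N|\,G^2s^2}{576\pi}.
\label{pw}
\end{equation}

\subsection{Violation of unitarity}

\noindent\textbf{Theorem 4.}
\emph{(a) Consider any LM extension of pure gravity. Let $E$ be a subspace of the even part of $A$ on which $\tau(ab)$ is positive definite. Suppose that some four-graviton amplitude with labels in $E$ is nonzero. Then there are normalized two-graviton states with labels in $E$ such that $|\langle f|S|i\rangle|>1$.}

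\emph{(b) In the model (\ref{ren}), the amplitude for $++\to--$ is exactly proportional to $G^2$ and does not depend on the $c_l$. At zeroth order in the SM couplings and masses, it violates the unitarity bound whenever $\sqrt s$ exceeds}
\begin{equation}
\Lambda_{\rm grav}=\Bigl(\frac{48\pi}{5}\Bigr)^{1/4}G^{-1/2}\simeq2.34\,G^{-1/2}\simeq2.9\times10^{19}\ {\rm GeV}.
\label{cutoff}
\end{equation}

\medskip\noindent
\textbf{Proof:} (a) A tree with labels $a_1,\dots,a_4$ has weight $\tau(a_1a_2a_3a_4)$. A one-loop graph has weight $\str(a_1a_2a_3a_4)$, the supertrace of multiplication by this product on $A$. All other graphs vanish by Theorem~1. The counterterms do not contribute, since they vanish on Ricci-flat metrics apart from the Gauss--Bonnet term.

Both weights are symmetric multilinear forms on $E$, so they are determined by their diagonal values. Hence there is an $a\in E$ with $\tau(a^2)=1$ for which $\tau(a^4)$ and $\str(a^4)$ are not both zero. For gravitons with this label, the \emph{exact} amplitude is
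\begin{equation}
M=\tau(a^4)\,M_0+\str(a^4)\,M_1 .
\end{equation}

If $\str(a^4)\ne0$, use the spin-zero wave of $++\to--$. By (\ref{pw}), its $S$-matrix element has modulus $|\str(a^4)|\,G^2s^2/(288\pi)$.

If $\str(a^4)=0$, use $++\to++$. Choose initial and final angular wave functions that are smooth, nonnegative and even under inversion, and that have disjoint supports. The identity part of $S$ and the poles of (\ref{tree}) then play no role. The matrix element is $iC\,\tau(a^4)\,Gs$, where $C>0$ is independent of $s$.

In either case the modulus exceeds one at large $s$. Narrow wave packets in the total momentum give normalized states with the same property.

(b) Set $j=0$ in (\ref{Wren}). Then $\phi_J=0$, and on shell $h_J$ is Ricci-flat. Since $S_g$ is $\kappa^{-2}$ times a functional of $\kappa h$, the metric depends on $\kappa$ and $k$ only through $\kappa k$.

At $\phi=0$ the operator $P$ is block diagonal, so $\Gamma_{\rm grav}$ is the one-loop functional of pure gravity. Both it and $W_m^{\rm ren}[h,0]$ depend on $\kappa$ only through the metric. Their terms of fourth order in $k$ are therefore proportional to $\kappa^4$. The tree term does not contribute to $++\to--$.

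At $\phi=0$ the counterterms are metric invariants with at most four derivatives. The cosmological term is fixed by the renormalization conditions. The remaining terms vanish on Ricci-flat metrics or are total derivatives. This proves the first claim.

When the SM couplings and masses vanish, the loop contribution is that of one graviton and the free SM fields. There are twelve vectors, four real scalars and forty-five Weyl fermions, so
\begin{equation}
\mathcal N=2+24+4-90=-60 .
\end{equation}
Then (\ref{pw}) equals $5G^2s^2/(48\pi)$, which exceeds one precisely when $\sqrt s>\Lambda_{\rm grav}$. \qed

\medskip
Unitarity estimates of the scale of gravity are well known, and those based on tree amplitudes give somewhat lower values \cite{HW}. In ordinary GR such an estimate signals that higher orders in $G$ have become important. In an LM theory these amplitudes have no higher orders in $G$, so the violation belongs to the theory itself.

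\subsection{Implications below the cutoff}

By Theorem~2, the model reproduces Newton's law, its post-Newtonian corrections through one loop, and the leading quantum correction to the potential \cite{BDH}. It also contains every SM radiative correction. Graviton exchange between two particles is included with any number of SM loops at one of the two vertices.

The first departures from ordinary GR occur at two loops. The two-loop amplitude for $++\to--$ has nonzero two-particle cuts proportional to $\mathcal N G^3$, built from (\ref{tree}) and (\ref{allplus}) \cite{BCDE}. Our model contains both ingredients of these cuts, but by Theorem~4(b) it has no term of order $G^3$. Its cutting equations therefore already fail at relative order $Gs$, although the effect is small for $\sqrt s\ll\Lambda_{\rm grav}$.

Graphs in which a graviton joins two separate SM loops are also absent. The model thus omits the mutual gravitational interaction of two stress tensors that are both generated by loops. By Theorem~1, every LM extension has this limitation.

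\section{Conclusions}

A multiplier theory of gravity can contain both the gravitational interaction of matter and the complete perturbative SM. The action (\ref{Sstar}) does so with finitely many fields, and it is renormalizable to all orders with finitely many parameters. This supplies the unification sought in \cite{Chishtie} and overcomes the obstruction noted in \cite{BFMM}.

\subsection{Scope of the result and open questions}

\textbf{Optimality:} The model retains every graph that any LM extension can retain. Further graphs can be recovered within the class of extensions only by including ordinary GR, with all of its loops.

\textbf{Unitarity:} The model is not a unitary fundamental theory, and Theorem~4(a) excludes this for interacting LM gravitons in general. It is an EFT whose range of validity is bounded by (\ref{cutoff}).

\textbf{Remaining calculations:} We have bounded the space of gravitational counterterms, but have not computed the coefficients $b_l$ for the SM. Nor have we computed the corrections to the number in (\ref{cutoff}) from SM couplings and masses. The first is a one-loop calculation, and the second involves only the SM on a Ricci-flat background.

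\section*{Data Availability}
This article is analytical and uses no data or numerical simulations.

\end{document}
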